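\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\gro}{\mathbf{K}}
\newcommand{\gal}{\widehat{\mu}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ka}{\overline{K}}
\newcommand{\ka}{\overline{k}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\trop}{trop}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
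\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[A sharp motivic Fubini theorem]{A sharp motivic Fubini theorem for arbitrary definable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the tropical motivic Fubini theorem of Nicaise and Payne to all definable maps between quotients of semi-algebraic sets, over any non-trivially valued field of residue characteristic zero. In this generality the class $\LL$ of the affine line has to be inverted, and we determine the loss exactly. For each target $T$ there is an integer $\delta(T)$ such that, over a large enough finite extension of the base field, the volumes of the fibers determine the total volume precisely up to the annihilator of $\LL^{\delta(T)}$. As applications, we show that closed convex definable subsets of Bruhat--Tits buildings have volume one, and we prove an integral identity for actions of reductive groups.
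\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-trivially valued field of residue characteristic zero. Hrushovski and Kazhdan \cite{HK} attached to every semi-algebraic set $S$ over $K$ a motivic volume $\Vol(S)$, which lies in a Grothendieck ring $\cR_K$ of twisted varieties over the residue field. If $K=k(\!(t)\!)$ and $k$ contains all roots of unity, then $\cR_K$ is the ring $\gro^{\gal}(\Var_k)$, and the motivic nearby fiber of Denef and Loeser is an example of such a volume. Over this field, Nicaise and Payne proved that
$$\Vol(S)=\int_{\Q^n}\Vol(S\cap\trop^{-1}(w))\,d\chi'(w)$$
for every semi-algebraic subset $S$ of a product $\mathbb{G}_m^n\times Y$ \cite[3.1.3]{NP}. Here $\trop$ is the tropicalization map on the first factor and $\chi'$ is the bounded Euler characteristic. The map $\trop$ is the quotient by one particular semi-algebraic equivalence relation. In this paper we determine what happens for all the others.

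\subsection{The motivic Fubini theorem}
A \emph{definable set} is a quotient of a semi-algebraic set by a semi-algebraic equivalence relation. Examples are the valued field $\VF$, the residue field $\kk$, the value group $\Gamma$, the set of discs, and $G(\VF)/G(\cO)$ for a reductive group $G$, where $\cO$ is the valuation ring. We call a finitely generated valued extension $F/K$ \emph{divisorial} if it has the same transcendence degree as its residue extension. A \emph{divisorial point} is a point over such a field. We set $\cM_F=\cR_F[\LL^{-1}]$.

\begin{thmA}
The motivic volume extends to all definable sets over $K$, with values in $\cM_K$. For every definable map $f:S\to T$, the function $x\mapsto\Vol(f^{-1}(x))$ on the divisorial points of $T$ is constructible, and
$$\Vol(S)=\int_T\Vol(f^{-1}(x))\quad\text{in }\cM_K.$$
\end{thmA}

The precise form is Theorem~\ref{thm:fubini}. Constructible functions are those that come from families of varieties over the residue field. The integral depends only on the values of the function, and it sends the characteristic function of a subset to its volume. On $\Gamma^n$ this volume is $\chi'$. In particular, two sets over $T$ whose fibers have equal volumes have the same volume in $\cM_K$. Points over finite extensions of $K$ would not be enough for this (Remark~\ref{rem:points}).

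The theorem of Nicaise and Payne holds in $\cR_K$ itself. Since $\LL$ is a zero divisor \cite{Borisov}, one would like Theorem~A to hold there too. This turns out to be false, and the failure can be computed for each target. Let $\mathcal{D}_K(T)\subset\cR_K$ be the set of all differences $\Vol(S)-\Vol(S')$, where $S$ and $S'$ are semi-algebraic sets with definable maps to $T$ whose fibers have the same volume in $\cR_F$ at every divisorial $F$-point of $T$.

\begin{thmB}
To every non-empty definable set $T$ over $K$ one can attach an integer $\delta(T)\geq0$ with the following properties.
\begin{enumerate}
\item The set $\mathcal{D}_K(T)$ is killed by $\LL^{\delta(T)}$, and for every sufficiently large finite extension $K'$ of $K$,
$$\mathcal{D}_{K'}(T)=\{\alpha\in\cR_{K'}\mid \LL^{\delta(T)}\alpha=0\}.$$
\item We have $\delta(T)=0$ if and only if there is no $\Ka$-definable injection $D/\cO\to T$, with $D$ an open disc containing $\cO$. For sets with $\delta=0$, Theorem~A holds in $\cR_K$. These include all definable subsets of products of copies of $\VF$, $\RV$, $\kk$ and $\Gamma$.
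\item If $T$ is a quotient of a semi-algebraic set of dimension $n$, then $\delta(T)\leq n$.
\end{enumerate}
\end{thmB}

Thus, over $\mathbb{C}(\!(t)\!)$ and its finite extensions, copies of $D/\cO$ in the target are the only obstruction to a Fubini theorem without localization, and they always obstruct it after a finite extension.

Let us compare these statements with earlier work. H.~D.~Nguyen proved a version of the tropical theorem for smooth special rigid varieties, again for maps to $\Q^n$, with $\LL$ inverted \cite{Nguyen}. Nicaise and Payne also constructed a volume relative to the special fiber of a model \cite[\S5.1]{NP}. Integration in families over $\VF$ and $\RV$ is built into the constructions of \cite{HK} and of their extension by Stout and Vermeulen \cite{SV}; see also \cite{HK2}. There the input is the class of the fiber in a Grothendieck semiring, at points of arbitrary rank. For these targets, what we add is that only the volumes of the fibers matter, and only at divisorial points. The pointwise approach to motivic functions appears in \cite[5.1.1]{NP} and, for Cluckers--Loeser integration, in \cite{CH}.

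For general targets we use the classification of definable quotients by Haskell, Hrushovski and Macpherson \cite{HHM}. The idea of combining such a classification with division by the volume of an equivalence class comes from the $p$-adic work of Hrushovski, Martin and Rideau \cite{HMR}. The main new ingredient is Proposition~\ref{prop:charts}. It finds the smallest denominator for a given $T$, together with a subset of $T$ on which this denominator is needed.

\subsection{Applications}
Let $K=k(\!(t)\!)$ as above, and let $G$ be a split connected reductive group over $k$. The non-abelian analogue of $\trop$ is the projection from $G(\VF)$ to $\cB=G(\VF)/G(\cO)$, the set of rational points of the Bruhat--Tits building. Theorems A and B apply to this map, and $\delta(\cB)$ is the number of positive roots. We prove that the volume on $\cB$ retains the defining property of $\chi'$: every non-empty closed convex definable subset has volume $1$ (Theorem~\ref{thm:convex}). The building also leads to the following identity, in which $\LL$ is not inverted.

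\begin{thmC}
Let $Y$ be a $k$-variety with a $G$-action and a good quotient $\pi:Y\to Q$. Let $W$ be a $G(\VF)$-stable semi-algebraic subset of $Y(\VF)$ over $K$ such that $\pi(W)\subset Q(\cO)$. Then $\Vol(W)=\Vol(W\cap Y(\cO))$ in $\gro^{\gal}(\Var_k)$.
\end{thmC}

In other words, the volume treats $\pi$ as if it were proper. Kinjo proved a result of this kind for nearby cycles of mixed Hodge modules on stacks with good moduli spaces \cite{Kinjo}. We deduce from Theorem~C a formula for motivic nearby fibers along unstable loci (Corollary~\ref{cor:identity}). For $G=\mathbb{G}_m$ it contains the integral identity of Kontsevich and Soibelman \cite[\S4.4]{KS} for regular functions, in the form \cite[4.2.1]{NP}.

\subsection{Plan of the paper}
In Section~\ref{sec:volume} we recall the results of \cite{HK} that we need, and we define the volume of subsets of $\VF^n\times\Gamma^m$. In Section~\ref{sec:fubini} we prove Theorems A and B. We first treat maps between such subsets, and then cover an arbitrary definable set by one of them. Section~\ref{sec:appli} contains the applications.

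\subsection{Notation}
We fix a sufficiently saturated algebraically closed valued field $\VF$ containing $K$, with valuation ring $\cO$, maximal ideal $\fm$, residue field $\kk$ and value group $\Gamma$. We write $\rv$ for the projection from $\VF^\times$ to $\RV=\VF^\times/(1+\fm)$. Both $\rv$ and $\val$ are applied to tuples coordinatewise, and inverse images under them are taken in powers of $\VF^\times$. All extensions $F$ of $K$ are small subfields of $\VF$. We write $F^h$ for the henselization, $\overline F$ for the algebraic closure and $\Gamma_F$ for the value group of $\overline F$. Varieties are separated.

A semi-algebraic set over $F$ is a finite Boolean combination of subsets of $\VF^n$ of the form $\{\val f\leq\val g\}$, with $f,g$ polynomials over $F$. An \emph{$F$-point} of a definable set is an $F$-definable element. Definability over $F$ and over $F^h$ are equivalent, and the $F$-points of $\VF$ are the elements of $F^h$. We write $S_x$ for the fiber of $S$ over $x$. A \emph{disc} is a set of the form $\{y\mid\val(y-c)\geq\gamma\}$ (closed) or $\{y\mid\val(y-c)>\gamma\}$ (open), with $\gamma\in\Gamma$.

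By quantifier elimination, $\overline F$ is an elementary substructure of $\VF$. Moreover, the fiber over $x\in\VF^n$ of a definable subset of $\VF^n\times\RV^m$, resp.\ $\VF^n\times\Gamma^m$, depends definably on the images under $\rv$, resp.\ $\val$, of finitely many polynomials in $x$; here $0$ is sent to an extra symbol. We use compactness in the usual way: finitely many $K(x)$-definable data with a first-order property spread out to a $K$-definable set containing $x$, and a definable set covered by such sets is covered by finitely many of them.

\section{Motivic volumes over valued fields}\label{sec:volume}

\subsection{Polyhedra}
A polyhedron in $\Gamma^n$ is a set defined by finitely many weak affine inequalities with rational slopes. The bounded Euler characteristic $\chi'$ is the additive invariant of definable subsets of $\Gamma^n$ that equals $1$ on non-empty polyhedra. The characteristic function of a definable subset of $\Gamma^n$ is an integral combination of characteristic functions of polyhedra, and projections and fibers of polyhedra are polyhedra. It follows that $\chi'$ is a definable function with finitely many values in any definable family, and that it satisfies Fubini's theorem for coordinate projections; compare \cite[3.1.2]{NP}.

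A function on $\Gamma_F^n$ is \emph{piecewise constant} if it takes constant values $a_i$ on the pieces $\Delta_i$ of a finite definable partition. Its integral with respect to $\chi'$ is $\sum a_i\chi'(\Delta_i)$.

\subsection{Semi-algebraic sets}
A \emph{residue set} is a definable subset of some $\RV^l$ with finite image in $\Gamma^l$. We define $\cR_F$ as the Grothendieck ring of residue sets over $F$, modulo the relations that identify the fiber of $\RV\to\Gamma$ over each $\gamma\in\Gamma_F$ with $\kk^\times$. This is the ring $!\gro(\mathrm{RES})$ of \cite{HK}. We put $\LL=[\kk^\times]+1$. If $F$ is algebraically closed, then $\cR_F$ is the Grothendieck ring of varieties over its residue field. For the identification $\cR_{k(\!(t)\!)}=\gro^{\gal}(\Var_k)$, see \cite[4.3.1]{HL} and \cite[\S2.5]{NP}. We write $\gro(\VF_F)$ for the Grothendieck ring of semi-algebraic sets over $F$.

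\begin{thm}[Hrushovski--Kazhdan]\label{thm:HK}
In the following statements, all sets and maps are definable over $F$.
\begin{enumerate}
\item If $H,H'\subset\RV^l$ are in bijection, then so are $\rv^{-1}(H)$ and $\rv^{-1}(H')$.
\item Let $S$ be semi-algebraic and let $\rho:S\to\RV^m$ be a map. Then $S$ has a finite partition into sets $S'$ that admit bijections $S'\times\fm^e\to\rv^{-1}(H)$, with $e\geq0$ and $H\subset\RV^l$, under which $\rho$ becomes $\rv$ followed by a coordinate projection.
\item There is a ring morphism $\Vol:\gro(\VF_F)\to\cR_F$ such that
$$\Vol(\rv^{-1}(Z))=[Z],\qquad \Vol(\val^{-1}(\Delta))=\chi'(\Delta)(\LL-1)^r$$
for every residue set $Z$ and every $\Delta\subset\Gamma^r$.
\end{enumerate}
\end{thm}
\begin{proof}
For $H\subset\RV^l$ and a finite-to-one map $\phi:H\to\RV^d$, put
$$L(H,\phi)=\{(x,\xi)\in\VF^d\times H\mid\rv(x)=\phi(\xi)\}.$$
By \cite[6.1]{HK}, this set depends only on $H$ and $d$, up to a bijection over $H$. This gives (1). By \cite[4.5]{HK}, applied to the graph of $\rho$, the set $S$ is piecewise of the form $L(H,\phi)$, where $\phi$ and $\rho$ are coordinate projections of $H$. The product of $L(H,\phi)$ with $(1+\fm)^{l-d}$ is in bijection with $\rv^{-1}(H)$ over $H$, which gives (2). Part (3) is \cite[8.8 and 10.5(4)]{HK}.
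\end{proof}

An $F$-definable disc has an $F$-point, namely the average of the conjugates over $F^h$ of any of its points in $\overline F$. Hence its volume is $\LL$ if it is closed and $1$ if it is open.

The next lemma is a form of the decomposition in \cite[\S10]{HK} that keeps track of parameters in $\Gamma$.

\begin{lem}\label{lem:normal}
Let $S$ be semi-algebraic and let $X\subset S\times\Gamma^m$ be definable over $F$. Then $S$ has a finite partition into sets $S'$ with the following property. There exist, over $F$, a residue set $Z$, definable sets $\Delta\subset\Gamma^r$ and $\Theta\subset\Delta\times\Gamma^m$, and a definable bijection
$$S'\times\fm^e\to\rv^{-1}(Z)\times\val^{-1}(\Delta):(s,v)\mapsto(y,u)$$
such that $X_s=\Theta_{\val(u)}$.
\end{lem}
\begin{proof}
After partitioning $S$, the fiber $X_s$ depends only on $\val(g(s))$, for a tuple $g$ of polynomials without zeros on $S$. By Theorem~\ref{thm:HK}(2) for $\rv\circ g$, we may assume that $S=\rv^{-1}(H)$ with $H\subset\RV^l$, and that $X_s$ depends only on $\val(s)$. It now suffices to partition $H$ into $\mathrm{GL}_l(\Z)$-transforms of sets $Z\times\Delta_{\RV}$, where $Z$ lies over a single point of $\Gamma^{l-r}$ and $\Delta_{\RV}$ is the inverse image in $\RV^r$ of a set $\Delta\subset\Gamma^r$.

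We use induction on the dimension $r$ of $\val(H)$. After a partition and a monomial transformation, $\val(H)\subset\{a\}\times\Gamma^r$ with $a\in\Gamma_F^{l-r}$. Call $w\in\Gamma^r$ generic if its coordinates are $\Q$-linearly independent modulo $\Gamma_F$. Every $z\in\RV^{l-r}$ over $a$ is defined over an extension $F'$ of $F$ with $\Gamma_{F'}=\Gamma_F$. If $\val(u)=w$ is generic, then the valuation on $F'(u)$ is monomial in $u$. Hence the type of $(z,\rv(u))$ over $F$ is determined by the type of $z$ and the type of $w$.

By compactness, $H$ agrees over all generic $w$ with a finite disjoint union of products $Z\times\Delta_{\RV}$. By compactness again, the two sets agree over the complement of finitely many $F$-definable hyperplanes. The induction hypothesis applies over these hyperplanes.
\end{proof}

The lemma shows that $\Vol$ commutes with extensions of $F$. It also describes the kernel of $\Vol$.

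\begin{lem}\label{lem:kernel}
The kernel of $\Vol:\gro(\VF_F)\to\cR_F$ is the ideal $J_F$ generated by the elements $[\val^{-1}(\Delta)]-\chi'(\Delta)[\cO^\times]^r$, with $\Delta\subset\Gamma^r$ definable over $F$.
\end{lem}
\begin{proof}
Clearly $\Vol(J_F)=0$. Taking $\Delta=\Gamma_{>0}$, we find $[1+\fm]=[\fm]\equiv1$ modulo $J_F$. So the class of $\rv^{-1}(Z)$ modulo $J_F$ does not change if we replace $Z$ by $Z\times\{1\}$. By Theorem~\ref{thm:HK}(1), the rule $[Z]\mapsto[\rv^{-1}(Z)]$ therefore defines a ring morphism $\cR_F\to\gro(\VF_F)/J_F$. It is surjective by Lemma~\ref{lem:normal}, and $\Vol$ is a left inverse.
\end{proof}

\subsection{Mixed sets}
A \emph{mixed set} is a definable subset $X$ of some $\VF^n\times\Gamma^m$. We put
\begin{equation}\label{eq:mixed}
X^{(j)}=\{s\in\VF^n\mid\chi'(X_s)=j\},\qquad \Vol(X)=\sum_{j\in\Z}j\Vol(X^{(j)}).
\end{equation}
This volume is additive and multiplicative, and it commutes with field extensions.

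\begin{prop}\label{prop:tropical}
The volume of mixed sets over $F$ is invariant under definable bijections. If $X$ is mixed and $h:X\to\Gamma^p$ is definable, then $\gamma\mapsto\Vol(h^{-1}(\gamma))$ is piecewise constant on $\Gamma_F^p$, and its integral with respect to $\chi'$ equals $\Vol(X)$ in $\cR_F$.
\end{prop}
\begin{proof}
First let $h$ be the projection from $X\subset\VF^n\times\Gamma^m$ to $\Gamma^m$. A piece as in Lemma~\ref{lem:normal} contributes
\begin{equation}\label{eq:piece}
[Z](\LL-1)^r\chi'(\{w\mid(w,\gamma)\in\Theta\})
\end{equation}
to $\Vol(X_\gamma)$, and it contributes $[Z](\LL-1)^r\chi'(\Theta)$ to $\Vol(X)$. Fubini's theorem for $\chi'$ gives the assertion for this $h$, and then for the projection to any subset of the $\Gamma$-coordinates.

Let $Y$ be the graph of a definable map from $X$ to a mixed set. For $\gamma\in\Gamma_F^m$, the fiber $Y_\gamma$ is the graph of a map on the semi-algebraic set $X_\gamma$. Forgetting the $\Gamma$-coordinates is injective on $Y_\gamma$, so \eqref{eq:mixed} gives $\Vol(Y_\gamma)=\Vol(X_\gamma)$. Integrating, we get $\Vol(Y)=\Vol(X)$. This proves the invariance under bijections. It also allows us to replace $X$ by the graph of $h$, which reduces the last assertion to the case of a projection.
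\end{proof}

For $F=k(\!(t)\!)$, Proposition~\ref{prop:tropical} contains the theorem of Nicaise and Payne.

\section{A motivic Fubini theorem for definable maps}\label{sec:fubini}

\subsection{Constructible functions and charts}
A \emph{function} $\varphi$ on a definable set $T$ over $K$ assigns an element $\varphi(x)\in\cM_F$ to each divisorial extension $F/K$ and each $F$-point $x$ of $T$, compatibly with extensions of $F$. Note that a divisorial extension of a divisorial extension is divisorial.

\begin{definition}
A \emph{residue family} over a mixed set $X$ is a definable set $Z\subset X\times\RV^l$ whose fibers are residue sets. A function on $X$ is \emph{constructible} if it is a $\Z[\LL^{-1}]$-linear combination of functions $x\mapsto[Z_x]$ attached to residue families. A function on an arbitrary definable set $T$ is constructible if its pullback along every definable map from a mixed set to $T$ is constructible.
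\end{definition}

Constructibility is preserved by restriction to a definable subset over a divisorial extension $F$. Indeed, an $F$-definable map from a mixed set to $T$ is a member of a $K$-definable family of such maps, and the total space of this family is mixed.

\begin{thm}\label{thm:fubini}
There is a unique way to define, over all base fields $K$ and for all definable sets $T$, an $\cM_K$-linear map $\int_T$ from the constructible functions on $T$ to $\cM_K$ with the following properties.
\begin{enumerate}
\item If $T'\subset T$ are mixed sets, then $\int_T\mathbf{1}_{T'}=\Vol(T')$.
\item If $f:S\to T$ is definable and $\varphi$ is constructible on $S$, then the function $f_*\varphi:x\mapsto\int_{f^{-1}(x)}\varphi$ is constructible, and
$$\int_S\varphi=\int_Tf_*\varphi.$$
\end{enumerate}
The volume $\Vol(T)=\int_T1$ is additive, multiplicative, invariant under definable bijections and compatible with field extensions.
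\end{thm}

The following notion will reduce the theorem to mixed sets.

\begin{definition}
A \emph{chart of degree $d$} for $T$ is a definable map $X\to T$ from a mixed set such that, for every extension $F$ of $K$, the fiber over each $F$-point of $T$ has volume $\LL^d$ in $\cR_F$. We denote by $\delta(T)$ the smallest degree of a chart for $T$.
\end{definition}

We will see in Proposition~\ref{prop:charts} that charts exist. They can be restricted to subsets of $T$ and extended to larger fields, and a product of charts is a chart.

\subsection{Step 1: maps of mixed sets}

\begin{lem}\label{lem:constructible}
Let $S\to T$ be a definable map of mixed sets. There are residue families $Z_j$ over $T$ and integers $m_j$ such that $\Vol(S_x)=\sum_jm_j[Z_{j,x}]$ in $\cR_F$, for every extension $F$ of $K$ and every $F$-point $x$ of $T$.
\end{lem}
\begin{proof}
Write $T\subset\VF^n\times\Gamma^m$. Passing to the graph, we may assume that $S\subset T\times\VF^{n'}\times\Gamma^{m'}$. For $a\in\VF^n$, apply Lemma~\ref{lem:normal} over $K(a)$ to $S_a\subset\VF^{n'}\times\Gamma^{m+m'}$. By compactness, after partitioning $\VF^n$ we may assume that the resulting data are uniformly definable in $a$. By \eqref{eq:piece} and Proposition~\ref{prop:tropical}, the volume of the fiber over $x=(a,\gamma)$ is a finite sum of terms
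$$[Z_a](\LL-1)^r\chi'(\{(w,\gamma')\mid(w,\gamma,\gamma')\in\Theta_a\}).$$
The last factor is a definable function of $x$ with finitely many values.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let $S_i\to T$ be finitely many definable maps of mixed sets, and let $n_i$ be integers. Suppose that $\varphi(x)=\sum_in_i\Vol(S_{i,x})$ vanishes in $\cR_F$ at every divisorial $F$-point $x$ of $T$. Then $\sum_in_i\Vol(S_i)=0$ in $\cR_K$. The same holds with $\cM$ in place of $\cR$.
\end{prop}
\begin{proof}
We prove the result over all base fields simultaneously. In (a), (b) and (c), the sets $S_i$ and $T$ are semi-algebraic.

(a) \emph{Suppose that $\varphi(x)=0$ over $K(x)$ for every element $x$ of $T$, divisorial or not.} Fix $x$. In the localized case, we first multiply the $S_i$ by a power of $\cO$ so that $\varphi(x)=0$ in $\cR_{K(x)}$. By Lemma~\ref{lem:kernel},
$$\sum_in_i[S_{i,x}]=\sum_j\pm[W_{j,x}]\bigl([\val^{-1}(\Delta_j)]-c_j[\cO^\times]^{r_j}\bigr),\qquad c_j=\chi'(\Delta_j),$$
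in $\gro(\VF_{K(x)})$. This equality is witnessed by a semi-algebraic bijection between two finite disjoint unions, so it spreads out to a definable subset of $T$ containing $x$.

By compactness and additivity, we may assume that this subset is $T$. Then we have semi-algebraic sets $W_j\to T$, a definable map $h:T\to\Gamma^p$ and definable sets $\Theta_j\subset\Gamma^p\times\Gamma^{r_j}$ such that $\chi'(\Theta_{j,\gamma})=c_j$ for all $\gamma\in h(T)$, and
$$\sum_in_i[S_i]=\sum_j\pm\bigl([W'_j]-c_j[W_j][\cO^\times]^{r_j}\bigr)$$
in $\gro(\VF_K)$. Here $W'_j$ is the set of pairs $(w,u)$ with $w\in W_j$ and $\val(u)\in\Theta_{j,h(w)}$. The fiber of $W'_j$ over $\gamma\in\Gamma_K^p$ is $W_{j,\gamma}\times\val^{-1}(\Theta_{j,\gamma})$. By Proposition~\ref{prop:tropical}, we get $\Vol(W'_j)=c_j(\LL-1)^{r_j}\Vol(W_j)$, and the conclusion follows.

(b) \emph{The case $T\subset\VF$.} Adding empty fibers, we may assume that $T=\VF$. Write $\varphi(x)=\sum m_j[Z_{j,x}]$ as in Lemma~\ref{lem:constructible}. By quantifier elimination, there is a non-empty finite $K$-definable set $C\subset\Ka$ such that the sets $Z_{j,x}$ depend only on the elements $\rv(x-c)$, $c\in C$. For $x\notin C$, put $h(x)=\max_{c\in C}\val(x-c)$. We claim that $\varphi(x)=0$ over $K(x)$ whenever $h(x)\in\Gamma_K$.

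Let $\beta=\{y\mid\val(y-x)>h(x)\}$. Choose $c\in C$ and $b\in\Ka$ with $\val(x-c)=\val(b)=h(x)$. If $\beta$ does not meet $\Ka$, then the residue of $(x-c)/b$ is transcendental over the residue field of $K$. So $K(x)$ is divisorial, and the claim holds by hypothesis. Otherwise, take a point of $\beta\cap\Ka$ and let $y$ be the average of its conjugates over $K(x)^h$. Then $y\in\beta\cap\Ka\cap K(x)^h$, and $Z_{j,x}=Z_{j,y}$ for all $j$. Hence $\varphi(x)$ is the image of $\varphi(y)$ under the extension $K(y)\subset K(x)^h$. Since $K(y)$ is finite over $K$, we have $\varphi(y)=0$. This proves the claim.

Thus (a) applies over $C$ and over $h^{-1}(\gamma)$ for each $\gamma\in\Gamma_K$. We conclude by integrating over $\gamma$, using Proposition~\ref{prop:tropical}.

(c) \emph{The case $T\subset\VF^n$.} Let $y$ be a divisorial $F$-point of $\VF^{n-1}$. By (b) over the field $F$, we have $\sum n_i\Vol(S_{i,y})=0$. So the hypothesis holds for the composite maps $S_i\to\VF^{n-1}$, and we conclude by induction on $n$.

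(d) \emph{The general case.} By Proposition~\ref{prop:tropical}, we may fix the $\Gamma$-coordinates of $T$ at values in $\Gamma_K$. Then $T$ is semi-algebraic. Passing to graphs, we may assume that $S_i\subset T\times\VF^{n'}\times\Gamma^{m'}$. By \eqref{eq:mixed}, we can replace $S_i$ by the combination $\sum_jjS_i^{(j)}$ in both the hypothesis and the conclusion. Now (c) applies.
\end{proof}

In particular, if all fibers of a map $S\to T$ of mixed sets have volume $\LL^d$ at divisorial points, then comparison with $T\times\cO^d$ gives
\begin{equation}\label{eq:product}
\Vol(S)=\LL^d\Vol(T)\quad\text{in }\cR_K.
\end{equation}
For a residue family $Z$ over a mixed set $T$, we write $\rv^{-1}(Z)$ for its inverse image in $T\times\VF^l$. By Proposition~\ref{prop:vanishing}, the formula
\begin{equation}\label{eq:integral}
\int_T\sum_jc_j[Z_{j,x}]=\sum_jc_j\Vol(\rv^{-1}(Z_j))
\end{equation}
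gives a well-defined integral on constructible functions. By the same proposition and Lemma~\ref{lem:constructible}, it satisfies $\int_T\Vol(S_x)=\Vol(S)$ for every map $S\to T$ of mixed sets.

\subsection{Towers of discs}\label{ss:towers}
Let $Y$ be a non-empty definable subset of $\VF^r$, and let $Y_i$ be its projection to the first $i$ coordinates. We call $Y$ a \emph{tower} if, for each $i$, the fibers of $Y_i\to Y_{i-1}$ are all open discs or all closed discs. Its \emph{height} is the number of indices for which they are closed. An $F$-definable tower of height $d$ has an $F$-point, and its volume is $\LL^d$ by \eqref{eq:product}.

Let $N$ be a unipotent group over a subfield of $\cO$. Coordinates $(x_1,\ldots,x_r):N\to\mathbb{A}^r$ are \emph{triangular} if they vanish at the identity and
$$x_i(gh)=x_i(g)+x_i(h)+p_i(g,h),$$
where $p_i$ is a polynomial in the first $i-1$ coordinates of $g$ and $h$. Such coordinates exist: one can take exponential coordinates adapted to a central series. The entries of unitriangular matrices, ordered by their distance to the diagonal, are triangular. So are suitably ordered root coordinates on the unipotent radical of a parabolic subgroup.

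Let $N_i$ be the subgroup on which the first $i-1$ coordinates vanish. The elements with the same first $i-1$ coordinates as $g$ form the coset $gN_i$, and $x_i(gh)=x_i(g)+x_i(h)$ for $h\in N_i$. We obtain the following criterion.

\begin{lem}\label{lem:coset}
Let $H$ be a definable subgroup of $N(\VF)$ such that each $x_i(H\cap N_i)$ is a disc. Then every left coset of $H$ is a tower. Its height is the number of these discs that are closed. \qed
\end{lem}

Fix an integer $c>2\max(1,\deg p_1,\ldots,\deg p_r)$. For $\varepsilon>0$ in $\Gamma_K$, put $\varepsilon_i=c^i\varepsilon$ and consider the open polydisc
$$N^\varepsilon=\{g\in N(\VF)\mid\val x_i(g)>-\varepsilon_i\text{ for all }i\}.$$
By the choice of $c$,
\begin{equation}\label{eq:small}
\val(x_i(gh)-x_i(g))>-\varepsilon_i/2\quad\text{for }g\in N^\varepsilon,\ h\in N(\cO).
\end{equation}
So $N^\varepsilon$, which has volume $1$, is a union of cosets $gN(\cO)$, which are towers of height $\dim N$. The quotients $N^\varepsilon/N(\cO)$ will account for all failures of the Fubini theorem in $\cR_K$.

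\begin{lem}\label{lem:lower}
If there is a $\Ka$-definable injection $N^\varepsilon/N(\cO)\to T$, then every chart for $T$ has degree at least $\dim N$.
\end{lem}
\begin{proof}
Let $X\to T$ be a chart of degree $e$, and let $X'$ be the part of $X$ over the image of the injection. Applying \eqref{eq:product} to both projections of $N^\varepsilon\times_TX'$, we find $\LL^e=\LL^{\dim N}\Vol(X')$ in $\cR_{\Ka}$. Taking virtual Poincar\'e polynomials gives $e\geq\dim N$.
\end{proof}

\subsection{Step 2: optimal charts}
Let $B=U\rtimes\TT$ be the group of upper triangular matrices in $\mathrm{GL}_{n+1}$, where $\TT$ is the diagonal torus. Let $B'$ be the subgroup of matrices whose last column vanishes above the diagonal.

\begin{lem}\label{lem:section}
Let $B'$ act from the right on a variety $\Pi$ over $\Q$. There is a constructible subset $\Sigma$ of $\Pi$, defined over $\Q$, that meets every $B'(\kk)$-orbit in exactly one point $z$, and such that the stabilizer of $z$ is contained in $N_z\TT$. Here $N_z$ is the stabilizer of $z$ in $U\cap B'$.
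\end{lem}
\begin{proof}
Consider an orbit, and let $\kappa$ be its field of definition. Since $B'$ is connected and split solvable, the orbit has a $\kappa$-point, by Rosenlicht's theorem \cite[15.11]{Borel}. The stabilizer of this point has a Levi decomposition over $\kappa$ \cite{Mostow}. The Levi factor maps isomorphically to a subgroup of $\TT$, so it is split diagonalizable. It preserves the standard flag, and therefore it is conjugate into $\TT$ by an element of $(U\cap B')(\kappa)$. Translating by this element, we obtain a $\kappa$-point of the orbit with the required property. This point is definable from a code for the orbit, and compactness for algebraically closed fields yields $\Sigma$.
\end{proof}

We fix a copy $\ka\subset\cO\cap\Ka$ of the residue field of $\Ka$.

\begin{prop}\label{prop:charts}
Let $T$ be a non-empty definable set over $K$. There is a unipotent group $N$ over $\ka$ such that $T$ has a chart of degree $\dim N$ over $K$, and such that there is a $\Ka$-definable injection $N^\varepsilon/N(\cO)\to T$ for some $\varepsilon>0$. In particular, $\delta(T)=\dim N$.
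\end{prop}
\begin{proof}
The last assertion follows from the others by Lemma~\ref{lem:lower}.

\emph{Embedding $T$ in a coset space.} By the main theorem of \cite{HHM}, the set $T$ embeds definably in a product of copies of $\VF$, of spaces of lattices $\Lambda\subset\VF^{n_i}$, and of spaces of pairs $(\Lambda,v)$ with $v\in\Lambda/\fm\Lambda$. Taking direct sums, we may assume that the elements of $T$ are triples $(a,\Lambda,v)$, with $a\in\VF^m$ and $\Lambda\subset\VF^n$. Write $\Lambda=g\cO^n$ with $g$ upper triangular, and $v=b+\fm\Lambda$. Let $H$ be the inverse image of $B'(\kk)$ in $B(\cO)$. The pair $(\Lambda,v)$ and the coset $\left(\begin{smallmatrix}g&b\\0&1\end{smallmatrix}\right)H$ determine each other. So we may assume that
$$T\subset\VF^m\times B(\VF)/H.$$

Let $Y$ be the inverse image of $T$ in $\VF^m\times B(\VF)$. Whether $(a,g)$ lies in $Y$ depends only on the valuations of finitely many polynomials $f_1(a,g),\ldots,f_s(a,g)$ over $K$. Let $V$ be the $\Q$-vector space of polynomials in the entries of $g$ whose degree is at most the largest degree of the $f_j$. The group $B$ acts on $V$ from the right, by $(\phi\cdot g)(b)=\phi(gb)$.

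Put $\Pi=(\mathbb{P}(V)\sqcup\{0\})^s$. We define $\iota:Y\to\Pi(\kk)$ by letting the $j$-th component of $\iota(a,g)$ be the reduction of the line spanned by $f_j(a,\cdot)\cdot g$. This component is $0$ if $f_j(a,\cdot)=0$. Then
$$\iota(a,gh)=\iota(a,g)\cdot\overline h\quad\text{for }h\in H,$$
where $\overline h\in B'(\kk)$ is the reduction of $h$. Take $\Sigma$ as in Lemma~\ref{lem:section}. Each $x\in T$ has a representative $(a,g)$ with $\iota(a,g)\in\Sigma$, and this point $z(x)$ of $\Sigma$ depends only on $x$. Let $d$ be the maximum of $\dim N_{z(x)}$ over all $x\in T$.

\emph{Construction of the chart.} The set
$$X=\iota^{-1}(\Sigma\cdot\TT(\kk))/\TT(\cO)\ \subset\ \VF^m\times B(\VF)/\TT(\cO)=\VF^m\times U(\VF)\times\Gamma^{n+1}$$
is mixed and defined over $K$, and it maps to $T$. Let $(a,g)$ represent $x\in T$, with $\iota(a,g)=z\in\Sigma$. Since $\Sigma$ meets the orbit of $z$ only in $z$, we have for $h\in H$
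$$z\overline h\in\Sigma\cdot\TT\iff z\overline h\in z\TT\iff\overline h\in N_z\TT.$$
Let $\widetilde N$ be the inverse image of $N_z$ in $U(\cO)$, and write $g=u\tau$ with $u\in U(\VF)$ and $\tau\in\TT(\VF)$. It follows that
$$X_x=\{a\}\times u\,(\tau\widetilde N\tau^{-1})\times\{\val(\tau)\}.$$
We use the matrix entries as triangular coordinates on $U$. Each $x_i(N_z\cap U_i)$ is an algebraic subgroup of $\kk$, hence is $0$ or $\kk$, and the second case occurs $\dim N_z$ times. Accordingly, $x_i(\widetilde N\cap U_i)$ is $\fm$ or $\cO$. Conjugation by $\tau$ only rescales the coordinates. By Lemma~\ref{lem:coset}, the middle factor of $X_x$ is a tower of height $\dim N_z$.

Thus $\Vol(X_x)=\LL^{\dim N_z}$ in $\cR_F$ whenever $x$ is an $F$-point. Over the definable locus where $\dim N_{z(x)}=j$, we multiply $X$ by $\cO^{d-j}\times\{0\}^j$. The result is a chart of degree $d$.

\emph{Construction of the injection.} Since $\Ka$ is an elementary substructure, we can choose $(a,g)\in Y(\Ka)$ such that $z=\iota(a,g)$ lies in $\Sigma$ and $N=N_z$ has dimension $d$. The group $N$ is defined over $\ka\subset\cO$. We discard the indices $j$ with $f_j(a,\cdot)=0$. For the others, we write
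$$f_j(a,\cdot)\cdot g=c_j(\phi_j+r_j),$$
where $c_j\in\Ka^\times$, where $\phi_j\in V\otimes\ka$ is non-zero, and where all coefficients of the $r_j$ have valuation at least $\eta$, for some $\eta>0$ in $\Gamma_K$. The group $N$ is unipotent and fixes the line spanned by $\phi_j$. So it fixes $\phi_j$.

Choose an upper triangular matrix $b$ over $\ka$ such that $\phi_j(1+b)\neq0$ for all $j$. Then $\phi_j(1+yb)$ is a non-zero polynomial in $y$ over $\ka$. For $y\in\Ka$ of sufficiently small positive valuation, the element $p=1+yb$ of $H$ therefore satisfies $\val\phi_j(p)<\eta$ for all $j$.

Now $r_j(vp)$ is a polynomial in the coordinates of $v\in N$ whose coefficients have valuation at least $\eta$. If $\varepsilon$ is small enough, then $\val r_j(vp)>\val\phi_j(p)$ for all $v\in N^\varepsilon$. Hence the valuation of
$$f_j(a,gvp)=c_j(\phi_j(p)+r_j(vp))$$
does not depend on $v\in N^\varepsilon$. As $(a,gp)$ lies in $Y$, so does $(a,gvp)$. We obtain a map
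$$N^\varepsilon\to T:v\mapsto(a,gvpH)=(a,gvH).$$
Its non-empty fibers are the cosets of $N(\VF)\cap H=N(\cO)$.
\end{proof}

\subsection{Step 3: the general case}

\begin{proof}[Proof of Theorem~\ref{thm:fubini}]
Let $\varphi$ be constructible on $T$, and let $q:X\to T$ be a chart of degree $d$. We define
\begin{equation}\label{eq:general}
\int_T\varphi=\LL^{-d}\int_X\varphi\circ q,
\end{equation}
where the right hand side is given by \eqref{eq:integral}. For every definable map $W\to T$ from a mixed set, the set $W\times_TX$ is mixed, and \eqref{eq:product} gives
\begin{equation}\label{eq:pull}
\Vol(W\times_TX)=\LL^d\Vol(W)\quad\text{in }\cR_K.
\end{equation}
Let $X'\to T$ be a second chart, of degree $d'$. Applying \eqref{eq:pull} to $W=\rv^{-1}(Z)$ for residue families $Z$ over $X'$, we find $\int_{X'\times_TX}\varphi=\LL^d\int_{X'}\varphi$. By symmetry, this also equals $\LL^{d'}\int_X\varphi$. So \eqref{eq:general} does not depend on the chart. Property (1) is clear. The assertions on $\Vol(T)$ follow by restricting, multiplying and extending charts.

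To prove (2), first assume that $S$ is mixed and $\varphi=1$. For every map $Y\to T$ from a mixed set, the pullback of $f_*1$ to $Y$ is the volume of the fibers of $S\times_TY\to Y$. It is constructible by Lemma~\ref{lem:constructible}. Taking $Y=X$ and using \eqref{eq:pull}, we get
$$\int_Tf_*1=\LL^{-d}\Vol(S\times_TX)=\Vol(S).$$
In general, choose a chart for $S$, of degree $e$, and write the pullback of $\varphi$ to it as $\sum c_j[Z_{j,x}]$. The sets $W_j=\rv^{-1}(Z_j)$ are mixed and map to $T$. The chart restricts to a chart for each fiber of $f$, so
$$\int_S\varphi=\LL^{-e}\sum_jc_j\Vol(W_j),\qquad f_*\varphi(x)=\LL^{-e}\sum_jc_j\Vol(W_{j,x}).$$
This reduces (2) to the first case. Finally, (1) and (2) force \eqref{eq:integral} and \eqref{eq:general}, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $d=\delta(T)$, and choose a chart $X\to T$ of degree $d$ and an injection $N^\varepsilon/N(\cO)\to T$ as in Proposition~\ref{prop:charts}.

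(1) Suppose that the fibers of $S\to T$ and $S'\to T$ have equal volumes at divisorial points. Then the same holds for $S\times_TX$ and $S'\times_TX$ over $X$. Proposition~\ref{prop:vanishing} and \eqref{eq:pull} give $\LL^d\Vol(S)=\LL^d\Vol(S')$ in $\cR_K$. This argument is valid over every extension of $K$.

Conversely, let $K'$ be any finite extension over which the map $N^\varepsilon\to T$ is defined. Let $\alpha\in\cR_{K'}$ satisfy $\LL^d\alpha=0$, and write $\alpha=[Z]-[Z']$ with residue sets $Z$ and $Z'$. Consider
$$S=N^\varepsilon\times\rv^{-1}(Z),\qquad S'=N^\varepsilon\times\rv^{-1}(Z')$$
as sets over $T$. Their fibers over any point are both empty, or have volumes $\LL^d[Z]=\LL^d[Z']$. But $\Vol(S)-\Vol(S')=\alpha$.

(2) If $d>0$, then the last coordinate axis in $N$ is a subgroup isomorphic to $\mathbb{G}_a$, and it gives an injection $D/\cO\to T$. Conversely, such an injection implies $d>0$, by Lemma~\ref{lem:lower} for $N=\mathbb{G}_a$. If all charts used in the proof of Theorem~\ref{thm:fubini} have degree $0$, then no division by $\LL$ occurs. That proof then applies to $\cR$-valued functions, with constructibility defined by integral combinations of residue families. The maps $\VF^\times\to\RV$ and $\cO\to\kk$ are charts of degree $0$, because their fibers are open discs. This gives the last assertion of (2).

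(3) Choose $v\in N^\varepsilon$ such that the elements $\gamma_i=\val x_i(v)$ lie in the intervals $(-\varepsilon_i,-\varepsilon_i/2)$ and are $\Q$-linearly independent modulo $\Gamma_K$. By \eqref{eq:small}, they are constant on $vN(\cO)$. So they are definable over $\Ka$ from the image $x$ of $v$ in $T$. If $x$ is the image of a point $s$ of a semi-algebraic set of dimension $n$, then $\gamma_1,\ldots,\gamma_d$ lie in $\Gamma_{K(s)}$. Abhyankar's inequality gives $d\leq\mathrm{trdeg}(K(s)/K)\leq n$.
\end{proof}

\begin{rem}
By \cite{Borisov}, there is a non-zero $\alpha\in\gro(\Var_{\mathbb{C}})$ with $\LL\alpha=0$. It remains non-zero in $\gro^{\gal}(\Var_{\mathbb{C}})$, as one sees by forgetting the action. The proof of (1) shows that, over $\mathbb{C}(\!(t)\!)$ itself, the Fubini theorem without localization fails for $T=t^{-1}\fm/\cO$, and hence for $T=\VF/\cO$.
\end{rem}

\begin{rem}\label{rem:points}
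Divisorial points cannot be replaced by points over finite extensions. Let $K=\mathbb{C}(\!(t)\!)$, let $E\to\mathbb{P}^1_{\mathbb{C}}$ be a double cover of genus one, and let $E^\circ\to P^\circ$ be its restriction over the complement of the branch points. Over a finite extension of $K$, every fiber of $E^\circ(\cO)\to P^\circ(\cO)$ consists of two rational points. But $\Vol(E^\circ(\cO))=[E]-4$ differs from $2\Vol(P^\circ(\cO))=2(\LL-3)$ in $\cM_K$.
\end{rem}

\section{Applications to reductive groups}\label{sec:appli}

In this section $K=k(\!(t)\!)$, where $k$ has characteristic zero and contains all roots of unity, and $G$ is a split connected reductive group over $k$.

\subsection{The volume on the building}\label{ss:building}
Fix a split maximal torus $\TT$ in a Borel subgroup of $G$ with unipotent radical $N$. Let $I\subset G(\cO)$ be the corresponding Iwahori subgroup. The set $\cB=G(\VF)/G(\cO)$ contains the apartment $A=\TT(\VF)/\TT(\cO)=X_*(\TT)\otimes\Gamma$. We put $A_\Q=X_*(\TT)\otimes\Q$ and choose a Weyl-invariant rational inner product on it.

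We recall some standard facts \cite{BT,Tits}. The set $\cB(\Ka)$ is the union, over the finite extensions $E$ of $K$, of the sets $G(E)A_\Q$ of rational points of the extended buildings $\cB_E$. Each $\cB_E$ is a complete $\mathrm{CAT}(0)$ space. Any two of its facets lie in a common apartment $gA_{\mathbb{R}}$ with $g\in G(E)$, and one can take $g\in G(\cO)$ if this apartment contains the base point $0$. By the Iwasawa and Bruhat decompositions, $A$ meets every $N(\VF)$-orbit and every $I$-orbit in $\cB$ in exactly one point.

The stabilizer of $\lambda\in A$ in $N(\VF)$ is defined in root coordinates by $\val x_\alpha\geq\langle\alpha,\lambda\rangle$. By Lemma~\ref{lem:coset}, the fibers of $N(\VF)\times A\to\cB$ are towers of height $\dim N$. Hence this map is a chart, and every $E$-point of $\cB$ lies in $N(E)A_\Q$. Since $N^\varepsilon/N(\cO)$ embeds in $\cB$, Lemma~\ref{lem:lower} gives $\delta(\cB)=\dim N$.

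Let $\sigma\subset A$ be a relatively open facet of the arrangement of root hyperplanes. Let $N_\sigma$ be the unipotent group generated by the roots that are positive on $\sigma$, and put $I_\sigma=I\cap N_\sigma(\VF)$. In root coordinates, $I_\sigma$ is a product of copies of $\cO$ and $\fm$. For $\lambda\in\sigma$, the Iwahori factorization gives $I\lambda=I_\sigma\lambda$. The stabilizer of $\lambda$ in $N_\sigma(\VF)$ is
$$H_\lambda=\{g\in N_\sigma(\VF)\mid\val x_\alpha(g)\geq\langle\alpha,\lambda\rangle\text{ for all roots $\alpha$ of }N_\sigma\}.$$
It is contained in the kernel $N_\sigma(\fm)$ of the reduction map, and hence in $I_\sigma$.

We will use the following observation twice. Let $\varphi$ be a piecewise constant function on $A_\Q$ that is invariant under positive scaling, and let $P$ be a polyhedron containing $0$. Then
\begin{equation}\label{eq:cone}
\int_P\varphi\,d\chi'=\varphi(0).
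\end{equation}
Indeed, $\varphi$ is a linear combination of characteristic functions of closed polyhedral cones, and for these both sides equal $1$.

\begin{thm}\label{thm:convex}
Let $C$ be a $K$-definable subset of $\cB$ such that $C(\Ka)$ is non-empty, closed and convex in $\cB(\Ka)$. Then $\Vol(C)=1$ in $\cM_K$.
\end{thm}
\begin{proof}
We first show that $C$ has a $K$-point. Choose a finite Galois extension $E/K$ and a point $p$ of $C(\Ka)$ in $\cB_E$. Let $c\in\cB_E$ be the circumcenter of the Galois orbit of $p$ \cite[II.2.7]{BH}. It is Galois-fixed. It lies in the closed convex hull of the orbit, so it is a limit of iterated midpoints of points of the orbit, and these belong to $C(\Ka)$.

Every fixed point is equidistant from the points of the orbit, so $c$ is the fixed point nearest to $p$. Choose an apartment containing $p$ and the facet of $c$. The fixed points in the closure of this facet form a rational polyhedron, and $c$ is its nearest point to the rational point $p$. Thus $c$ is rational. As $C(\Ka)$ is closed, $c$ is a $K$-point of $C$.

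Translating by an element of $N(K)$, we may assume that $c\in A_\Q$. Choose $\tau\in\TT(\Ka)$ with $\val(\tau)=c$. The group $I'_\sigma=\tau I_\sigma\tau^{-1}$ is $K$-definable and fixes $c$. The maps
$$I'_\sigma\times\sigma\to\cB:(u,\lambda)\mapsto u(c+\lambda)$$
are charts of degree $\dim N_\sigma$ for the pieces of a partition of $\cB$. For $u\in I'_\sigma(\Ka)$, the set $P_u=\{\lambda\in A_\Q\mid u(c+\lambda)\in C\}$ is definable, closed and convex, and it contains $0$. So it is a polyhedron. If $0\notin\sigma$, then $\chi'(P_u\cap\sigma)=0$ by \eqref{eq:cone}, and the corresponding piece of $C$ has volume $0$ by \eqref{eq:mixed}. For the facet that contains $0$, the group $N_\sigma$ is trivial and the piece has volume $1$.
\end{proof}

\subsection{Proof of Theorem C}
The argument uses nearest points in the manner of Kempf \cite{Kempf}, together with the periodicity trick of \cite[3.5.1]{NP}. Partitioning $W$ according to the reduction of $\pi(x)$, we may assume that $Q$ and $Y$ are affine. We embed $Y$ equivariantly as a closed subvariety of a representation $V$ of $G$, and choose a basis of $V$ of weight vectors, with weights $m_i$. For $x\in W(\Ka)$, put
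$$C_x=\{gG(\cO)\in\cB\mid g^{-1}x\in V(\cO)\}.$$

\emph{The set $C_x$ is non-empty.} Let $R$ be the ring of functions $g\mapsto\phi(g^{-1}x)$ on $G_{\Ka}$, with $\phi\in\cO_{\Ka}[Y]$. The Reynolds operator $\Ka[G]\to\Ka$ maps $R$ into $\cO_{\Ka}$, because $\pi(x)\in Q(\cO)$. Hence $\fm_{\Ka}R\neq R$, and the valuation of $\Ka$ extends to a valuation on $\Ka(G)$ that is non-negative on $R$. The generic point of $G$ gives a point of $C_x$ over this field. Therefore $C_x$ has a point over $\Ka$.

\emph{The nearest point.} A point $g\lambda$ lies in $C_x$ if and only if
\begin{equation}\label{eq:Cx}
\min_i\bigl(\val(g^{-1}x)_i-\langle m_i,\lambda\rangle\bigr)\geq0.
\end{equation}
For $x\neq0$ and $E$ large, the left hand side extends to a concave Lipschitz function on $\cB_E$. So \eqref{eq:Cx} defines a non-empty closed convex subset of $\cB_E$, and this is also true for $x=0$. Let $p(x)$ be its unique point nearest to $0$. In an apartment containing $0$ and $p(x)$, it is the nearest point of a rational polyhedron, so it is rational. It does not change when we pass to a finite Galois extension of $E$: the new nearest point is Galois-fixed, hence is an $E$-point of $\cB$, hence lies in $\cB_E$.

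The map $p$ is $G(\cO)$-equivariant, and we claim that it is $K$-definable. An initial segment of any geodesic lies in a common apartment with $0$. By convexity, a point $q\in C_x$ therefore equals $p(x)$ if and only if, whenever $q=g\lambda$ with $g\in G(\cO)$, the point $\lambda$ is nearest to $0$ in the polyhedron \eqref{eq:Cx}. This means that $-\lambda$ lies in the cone spanned by the weights $m_i$ with $\val(g^{-1}x)_i=\langle m_i,\lambda\rangle$, which is a definable condition.

For $\lambda\in A_\Q$, put $D_\lambda=p^{-1}(\lambda)$ and $W_\lambda=p^{-1}(I\lambda)$. Then $W_0=W\cap Y(\cO)$. By Proposition~\ref{prop:tropical}, the function $\varphi(\lambda)=\Vol(W_\lambda)$ is piecewise constant, with integral $\Vol(W)$. By \eqref{eq:cone}, it suffices to show that $\varphi$ is constant on open rays.

\emph{Passing to a quotient.} Let $\sigma$ be the facet containing $\lambda$, so that $W_\lambda=I_\sigma D_\lambda$. We claim that $I_\sigma$ acts freely on $W_\lambda$. Suppose that $u\neq1$ in $I_\sigma(\Ka)$ fixes $x\in D_\lambda(\Ka)$. Then $u_s=\exp(s\log u)$ fixes $x$ for all $s\in\Ka$. The coordinates $x_\alpha(u_s)$ are polynomials in $s$ without constant term, and they are not all zero. So, for general $s$ of suitable valuation, the number $\min_\alpha(\val x_\alpha(u_s)-\langle\alpha,\lambda\rangle)$ is negative and arbitrarily close to $0$. Then $u_s\in N_\sigma(\fm)\setminus H_\lambda$. But $u_s$ fixes $x$ and $0$, so it must fix $p(x)=\lambda$. This is a contradiction.

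Consider the definable set $T_\lambda=D_\lambda/H_\lambda$. By the equivariance of $p$,
$$T_\lambda=W_\lambda/I_\sigma=(N_\sigma(\fm)D_\lambda)/N_\sigma(\fm).$$
The fibers of these two quotient maps over an $F$-point are torsors under $I_\sigma$ and $N_\sigma(\fm)$. They have $F$-points, because the groups of $\overline F$-points of $I_\sigma$ and $N_\sigma(\fm)$ are successive extensions of $\Q$-vector spaces and so have trivial Galois cohomology over $F^h$. Thus the two maps are charts, of degrees $\ell$ and $0$, where $\ell$ depends only on $\sigma$. So $\Vol(T_\lambda)$ is defined in $\cR_K$, and \eqref{eq:pull} gives $\varphi(\lambda)=\LL^\ell\Vol(T_\lambda)$.

\emph{Scaling.} Let $\lambda\neq0$, and let $n$ be a positive integer with $n\lambda\in X_*(\TT)$. Put $\tau=t^{n\lambda}\in\TT(K)$. The points $0$ and $-n\lambda$ lie on the same geodesic ray from $\lambda$. In a $\mathrm{CAT}(0)$ space, a point $q$ of a closed convex set is the nearest point to $y\neq q$ if and only if $[q,y]$ makes an angle of at least $\pi/2$ with every segment from $q$ into the set \cite[II.1.7, II.2.4]{BH}. Hence $\lambda$ is the point of $C_x$ nearest to $0$ if and only if it is the point nearest to $-n\lambda$. Equivalently, $p(x)=\lambda$ if and only if $p(\tau x)=(n+1)\lambda$.

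Since $\tau H_\lambda\tau^{-1}=H_{(n+1)\lambda}$, multiplication by $\tau$ induces a $K$-definable bijection $T_\lambda\to T_{(n+1)\lambda}$. So $\varphi(\lambda)=\varphi((n+1)\lambda)$ for arbitrarily large $n$. A piecewise constant function is eventually constant along every ray. It follows that $\varphi$ is constant on $\Q_{>0}\lambda$, which concludes the proof. \qed

\subsection{An integral identity for reductive groups}
Let $f$ be a regular function on a $k$-variety $Y$, and let $C$ be a subvariety of $f^{-1}(0)$. We write $\psi_f(C)$ for the volume of the set of $x\in Y(\cO)$ such that $f(x)=t$ and the reduction of $x$ lies in $C$. When $f$ has smooth generic fiber, its image in $\cM_K$ is the restriction to $C$ of the motivic nearby fiber of Denef and Loeser \cite[2.6.2]{NP}.

\begin{cor}\label{cor:identity}
Let $G$ act on an affine $k$-variety $Y$ with quotient $\pi:Y\to Q$, and let $f$ be an invariant function on $Y$. Let $Y^{\mathrm{us}}$ be the unstable locus for a character of $G$. Let $Q_0$ be a subvariety of $Q$ on which $f$ vanishes, and put $C=Y^{\mathrm{us}}\cap\pi^{-1}(Q_0)$. Then
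$$\psi_f(C)=\psi_{f|Y^{\mathrm{us}}}(C)\quad\text{in }\gro^{\gal}(\Var_k).$$
\end{cor}
\begin{proof}
Put $Y^{\mathrm{ss}}=Y\setminus Y^{\mathrm{us}}$. Let $W$ be the set of $x\in Y^{\mathrm{ss}}(\VF)$ such that $f(x)=t$ and $\pi(x)$ is a point of $Q(\cO)$ with reduction in $Q_0$. The difference of the two sides is
$$\Vol(W\cap Y(\cO))-\Vol(W\cap Y^{\mathrm{ss}}(\cO)).$$
The variety $Y^{\mathrm{ss}}$ has a good quotient $Q'$ that is projective over $Q$, so $W$ maps into $Q'(\cO)$. By Theorem~C, applied to $Y$ and to $Y^{\mathrm{ss}}$, both terms are equal to $\Vol(W)$.
\end{proof}

For example, let $\mathbb{G}_m$ act on $Y=\mathbb{A}^{d_1}\times\mathbb{A}^{d_2}\times Z$ with positive, negative and zero weights on the three factors, where $Z$ is affine. For a suitable character, $Y^{\mathrm{us}}=\mathbb{A}^{d_1}\times\{0\}\times Z$, and on this locus $f$ is pulled back from $Z$. For a closed point $z$ of $Z$ with $f(0,0,z)=0$, the corollary reads
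$$\psi_f(\mathbb{A}^{d_1}\times\{0\}\times\{z\})=\LL^{d_1}\psi_{f|Z}(z).$$
This is the integral identity of Kontsevich and Soibelman.

\end{document}
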